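\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\pt{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Anisotropic curvature flows without convexity]{Fully nonlinear locally constrained anisotropic curvature flows without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_F\subset\R^{n+1}$ be a smooth uniformly convex Wulff shape. Wei and Xiong proved that the locally constrained flow
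\[
\frac{\pt}{\pt t}X=(1-E_k^{1/k}\sigma_F)\nu_F,\qquad k=2,\dots,n,
\]
deforms smooth strictly convex hypersurfaces enclosing the origin to scaled Wulff shapes. We remove the convexity and smoothness assumptions. From every Lipschitz radial graph the flow, with $E_k^{1/k}$ extended by zero outside the G\aa rding cone, has a unique viscosity solution for all time. The solution is smooth and strictly convex after a time controlled by the inner and outer radii alone, and it converges smoothly to a scaled Wulff shape at the optimal exponential rate. The same holds for a large class of speeds, including all curvature quotients. Weak solutions cannot be avoided: for $k\le n-1$ and every Wulff shape, there are star-shaped, strictly $k$-convex, almost convex hypersurfaces which lose $k$-convexity in arbitrarily short time. We also prove the top anisotropic Alexandrov--Fenchel inequality for star-shaped $(n-1)$-convex domains.
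\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a smooth positive function on $\SS^n$, $n\ge2$, extended to $\R^{n+1}$ as a positively $1$-homogeneous function, and suppose that $D^2F(p)$ is positive definite on $p^\perp$ for every $p\ne0$. Then $F$ is the support function of a smooth uniformly convex body $W_F$, the Wulff shape, which contains the origin in its interior. We write $\Sigma_F=\pt W_F$. No symmetry of $F$ is assumed.

A hypersurface $M$ with position vector $X$, outward unit normal $\nu$ and area form $d\mu$ has the anisotropic normal, support function and area form
\[
\nu_F=DF(\nu)\in\Sigma_F,\qquad \sigma_F=\frac{\langle X,\nu\rangle}{F(\nu)},\qquad d\mu_F=F(\nu)\,d\mu .
\]
The eigenvalues $\kappa=(\kappa_1,\dots,\kappa_n)$ of $d\nu_F$ are its anisotropic principal curvatures. Let $E_k$ be the $k$th elementary symmetric function of $\kappa$, normalized by $E_k(1,\dots,1)=1$, and let $\Gamma_k=\{E_1>0,\dots,E_k>0\}$. We call $M$ strictly $k$-convex if $\kappa\in\Gamma_k$ everywhere, and $k$-convex if $\kappa\in\overline\Gamma_k$. We call $M$ star-shaped if it is a radial graph $\{e^{\gamma(\theta)}\theta:\theta\in\SS^n\}$, and smooth or Lipschitz according to the regularity of $\gamma$.

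Consider the locally constrained flow
\begin{equation}\label{flow-k}
\frac{\pt}{\pt t}X=(1-E_k^{1/k}(\kappa)\sigma_F)\nu_F .
\end{equation}
For $k=1$ it is quasilinear, and every smooth star-shaped hypersurface converges to a scaled Wulff shape. This is due to Guan and Li \cite{GL15} for $F\equiv1$ and to Wei and Xiong \cite{WX21} in general. For $2\le k\le n$ the flow is fully nonlinear. Wei and Xiong \cite{WX22} proved long time existence and exponential convergence when the initial hypersurface is smooth, strictly convex and encloses the origin. An isotropic flow of the same type, driven by a curvature quotient, was studied by Guan and Li \cite{GL18}, also for convex hypersurfaces. We know of no convergence theorem for these fully nonlinear flows without convexity.

The flow \eqref{flow-k} is parabolic on star-shaped strictly $k$-convex hypersurfaces, the class in which the inverse curvature flows of Gerhardt \cite{Ge90} and Urbas \cite{Ur90} exist for all time. One would therefore expect convexity in \cite{WX22} to be replaceable by strict $k$-convexity. In this paper we show that this is false for classical solutions, and that for viscosity solutions no curvature assumption is needed at all. We treat the more general flow
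\begin{equation}\label{flow}
\frac{\pt}{\pt t}X=(1-f(\kappa)\sigma_F)\nu_F .
\end{equation}

\begin{assum}\label{assum}
The function $f:\R^n\to\R$ is continuous, symmetric, nondecreasing in each variable and positively homogeneous of degree one. It is smooth near $(1,\dots,1)$, with $f(1,\dots,1)=1$. Whenever $d>0$ and $d\max_i\kappa_i<1$,
\begin{equation}\label{par}
f\Big(\frac{\kappa_1}{1-d\kappa_1},\dots,\frac{\kappa_n}{1-d\kappa_n}\Big)\ge\frac{f(\kappa)}{1-df(\kappa)} .
\end{equation}
\end{assum}

No concavity is required. The assumption holds for $f=E_1$ and, for all $0\le l<k\le n$, for
\begin{equation}\label{quot}
f=(E_k/E_l)^{1/(k-l)}\ \text{ in }\Gamma_k,\qquad f=0\ \text{ outside }\Gamma_k;
\end{equation}
see \S\ref{sec:speed}. The case $l=0$ is the flow \eqref{flow-k}. We can now state the main theorem.

\begin{thm}\label{thm1}
Let $f$ satisfy Assumption \ref{assum}. Let $M_0=\pt\Omega_0$ be a Lipschitz star-shaped hypersurface, and let $0<r\le R$ satisfy $rW_F\subset\overline\Omega_0\subset RW_F$.
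\begin{enumerate}
\item[(i)] The flow \eqref{flow} has a unique continuous viscosity solution $M_t$, $t\in[0,\infty)$, starting from $M_0$. The $M_t$ are uniformly Lipschitz radial graphs.
\item[(ii)] There is a constant $C=C(n,F,f)$ such that $M_t$ is a smooth, strictly convex, classical solution for
\[
t\ge T:=CR\big(1+\log(R/r)\big).
\]
\item[(iii)] Write $M_t=\{e^{u(z,t)}z:z\in\Sigma_F\}$. There is $\bar r\in[r,R]$ such that
\[
\|u(\cdot,t)-\log\bar r\|_{C^m(\Sigma_F)}\le C_m\,e^{-(t-T)/\bar r}\qquad\text{for all }t\ge T,\ m\ge0,
\]
where $C_m$ depends only on $m,n,F,f$.
\end{enumerate}
\end{thm}

The theorem applies, for instance, to every convex body containing the origin in its interior and to every smooth star-shaped hypersurface. Star-shapedness is the natural hypothesis, since \eqref{flow} is backward parabolic where $\sigma_F<0$. The rate in (iii) is optimal, because the translated Wulff shapes $\bar r\Sigma_F+e^{-t/\bar r}a$, with $a\in\R^{n+1}$ small, solve \eqref{flow}.

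Classical solutions are viscosity solutions, so for smooth strictly convex data and $f=E_k^{1/k}$ our solution is the one of \cite{WX22}. Its smoothness on $[0,T]$ is proved there and is not reproved here. Even in this case (iii) is new: the estimate in \cite{WX22} has an arbitrarily small loss in the exponent, and its constants depend on the curvature of $M_0$.

The second theorem shows that classical solutions do not suffice, and that convexity in \cite{WX22} cannot be relaxed even to $k$-convexity together with almost convexity.

\begin{thm}\label{thm2}
Let $2\le k\le n-1$ and let $f$ be given by \eqref{quot}. Let $M$ be a smooth, closed, strictly convex hypersurface enclosing the origin, for example $\Sigma_F$, and let $\eps>0$. Then there are a time $t_0\in(0,\eps)$ and a smooth, star-shaped, strictly $k$-convex hypersurface $M_0$, which is $\eps$-close to $M$ in $C^1$ and has $\kappa_i>-\eps$ for all $i$, such that the flow \eqref{flow} from $M_0$ has no classical $k$-convex solution on $[0,t_0]$.
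\end{thm}

Eventual smoothness of weak solutions is known for the inverse mean curvature flow \cite{HI08}, its anisotropic version \cite{GWZ26}, and the volume preserving mean curvature flow in low dimensions \cite{AJJ26}. Star-shaped viscosity solutions of the last flow were studied in \cite{KK20}, and the loss of mean convexity along it was found in \cite{CM16}. Those flows are driven by the mean curvature. For \eqref{flow} we have neither a curvature estimate nor a monotone integral at our disposal.

The proof of Theorem \ref{thm1} has three parts. The first is existence and uniqueness. The scalar equation is not proper in the sense of \cite{CIL92}, and our comparison principle needs one of the two functions to have a bounded gradient and a one-sided bound on its speed. We obtain these bounds for the largest subsolution by showing that certain unions of its Minkowski sums with $W_F$ are again subsolutions. This step, which is in the spirit of the envelope method of \cite{ALL97}, replaces the maximum principle estimates for $\sigma_F$ and $E_k^{1/k}$ in \cite{WX22}. It is the only place where \eqref{par} is used.

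The second part is convergence. Wang's parabolic version \cite{Wa13} of Savin's small perturbation theorem \cite{Sa07} shows that a solution which is $C^0$-close to a scaled Wulff shape becomes smooth and converges. By scaling and comparison, solutions with close initial data have close oscillations at large times. We can therefore pass convergence along a finite chain of initial hypersurfaces joining $r\Sigma_F$ to $M_0$. In the third part we linearize the flow, as in \cite{WX22}, and read off the rate from Hilbert's spectral form of the Minkowski inequality.

In \cite{WX22} the flow was used to reprove Alexandrov--Fenchel inequalities for convex domains. For $F\equiv1$, such inequalities hold for star-shaped $k$-convex domains \cite{GL09}. For general $F$, the inequality between $\int E_k\,d\mu_F$ and $\int E_{k-1}\,d\mu_F$ is known in that class when $k=1$ \cite{Xia17}. Theorem \ref{thm2} is an obstacle to reaching other cases through \eqref{flow}. We obtain the case $k=n-1$ without a flow, by adapting the signed support function argument of Li and Li \cite{LL26}, who treated $F\equiv1$.

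\begin{thm}\label{thm3}
Let $\Omega\subset\R^{n+1}$ be a smooth bounded domain which is star-shaped, or merely contractible, and whose boundary $M$ is $(n-1)$-convex. Then
\begin{align}
\Big(\int_ME_{n-1}\,d\mu_F\Big)^2&\ge(n+1)|W_F|\int_ME_{n-2}\,d\mu_F,\label{AF1}\\
\int_ME_{n-1}\,d\mu_F&\ge(n+1)|\Omega|^{\frac1{n+1}}|W_F|^{\frac n{n+1}}.\label{AF2}
\end{align}
Equality in either holds if and only if $M$ is a translate of a scaled Wulff shape.
\end{thm}

Together with \cite{Xia17}, this covers all $k$ in $\R^4$. We do not settle the cases $2\le k\le n-2$ in higher dimensions.

In \S\ref{sec:pre} we collect preliminaries and define viscosity solutions. The comparison principle is proved in \S\ref{sec:comp}. Parts (i), (ii) and (iii) of Theorem \ref{thm1} are proved in \S\ref{sec:LTE}, \S\ref{sec:conv} and \S\ref{sec:exp} respectively. Theorem \ref{thm2} is proved in \S\ref{sec:loss} and Theorem \ref{thm3} in \S\ref{sec:AF}.

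\section{Preliminaries}\label{sec:pre}

This section fixes the scalar form of the flow and recalls the facts from anisotropic geometry that we need.

\subsection{Anisotropic curvatures}
For $p\neq0$ and a symmetric matrix $Y$, let $\kappa(p,Y)$ be the eigenvalues, in increasing order, of $D^2F(p)Y$ on $p^\perp$. They are real, continuous in $(p,Y)$ and nondecreasing in $Y$, and $\kappa(\lambda p,\lambda Y)=\kappa(p,Y)$ for $\lambda>0$. The boundary of a sublevel set of a function $U$ with $DU\ne0$ has anisotropic principal curvatures $\kappa(DU,D^2U)$.

The speed of a smooth family of hypersurfaces is $V=\langle\pt_tX,\nu\rangle/F(\nu)$. Up to reparametrization, \eqref{flow} reads $V=1-\sigma_Ff(\kappa)$.

If $d\in\R$ and $1-d\kappa_i>0$ for all $i$, then the parallel hypersurface $X-d\nu_F$ has the same normal as $X$. Its anisotropic principal curvatures are $\kappa_i/(1-d\kappa_i)$ and its anisotropic support function is $\sigma_F-d$. For fixed $d$, parallel families have the same speed.

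\subsection{The speed function}\label{sec:speed}
If $d\max_i\kappa_i<1$ and $d>0$, then $df(\kappa)<1$ by monotonicity, so \eqref{par} makes sense. For $f=E_1$, \eqref{par} is Jensen's inequality.

Let $f$ be given by \eqref{quot}. It is increasing in each variable in $\Gamma_k$, and $\Gamma_k+[0,\infty)^n\subset\Gamma_k$. It is continuous on $\R^n$, because $0<f\le E_k^{1/k}$ in $\Gamma_k$. Inequality \eqref{par} is trivial if $\kappa\notin\Gamma_k$. Otherwise the curve $\kappa_i(s)=\kappa_i/(1-s\kappa_i)$, $0\le s\le d$, stays in $\Gamma_k$, and along it $E_j'=nE_1E_j-(n-j)E_{j+1}$. Newton's inequalities give
\[
(\log f)'=\frac1{k-l}\Big((n-l)\frac{E_{l+1}}{E_l}-(n-k)\frac{E_{k+1}}{E_k}\Big)\ge\frac{E_{l+1}}{E_l}\ge f .
\]
Hence $(1/f)'\le-1$, which integrates to \eqref{par}.

\subsection{Radial graphs and viscosity solutions}
Let $M_t$ be the radial graph of $\gamma(\cdot,t)$, and put $U(x,t)=\log|x|-\gamma(x/|x|,t)$. Let $(p,Y)=(DU,D^2U)$ at the point $\theta\in\SS^n$. At $X=e^\gamma\theta$ we have
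\[
\sigma_F=e^\gamma/F(p),\qquad\kappa=e^{-\gamma}\kappa(p,Y),\qquad V=\sigma_F\,\pt_t\gamma .
\]
Thus \eqref{flow} is equivalent to $\pt_t\gamma=1/\sigma_F-f(\kappa)$, that is,
\begin{equation}\label{pde}
\pt_t\gamma=e^{-\gamma}\mathcal G[\gamma],\qquad\mathcal G[\gamma]=F(p)-f(\kappa(p,Y)).
\end{equation}
Here $p=\theta-\nabla\gamma\neq0$. The operator $\mathcal G$ is a continuous function of $(\theta,\nabla\gamma,\nabla^2\gamma)$, is nondecreasing in $\nabla^2\gamma$, and does not involve $\gamma$ itself.

Subsolutions, supersolutions and solutions of \eqref{pde} are understood in the viscosity sense \cite{CIL92}, and a viscosity solution of \eqref{flow} is a family of radial graphs solving \eqref{pde}. Each of these notions is invariant under the scaling
\begin{equation}\label{scale}
\gamma(\theta,t)\longmapsto\gamma(\theta,e^{-c}t)+c,\qquad c\in\R .
\end{equation}
If $\Sigma_F$ is the radial graph of $\gamma_W$, then $\gamma_W+c$ is a stationary solution for every $c$.

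We will use a geometric form of the definition. To a bounded upper semicontinuous $\gamma$ we associate the compact sets
\[
K_t=\{\rho\theta:\theta\in\SS^n,\ 0\le\rho\le e^{\gamma(\theta,t)}\}.
\]
A \emph{test family} at $(x_0,t_0)$, where $t_0>0$ and $x_0\in K_{t_0}$, is a smooth family $N_t$ of pieces of hypersurfaces with $\sigma_F>0$, such that $x_0\in N_{t_0}$ and $K_t$ lies on the closed inner side of $N_t$ near $(x_0,t_0)$. Test families are the radial graphs of smooth functions touching $\gamma$ from above. So $\gamma$ is a subsolution if and only if every test family satisfies
\begin{equation}\label{test}
V\le1-\sigma_Ff(\kappa)\qquad\text{at }(x_0,t_0).
\end{equation}

\subsection{The linearized operator}\label{sec:L}
For $\varphi\in C^\infty(\Sigma_F)$ put $\tilde\varphi(p)=F(p)\varphi(DF(p))$, and define $Z_\varphi:\Sigma_F\to\R^{n+1}$ by $Z_\varphi(DF(p))=D\tilde\varphi(p)$. Then $\langle Z_\varphi,\nu\rangle=F(\nu)\varphi$, and $\tau[\varphi]=dZ_\varphi$ maps each tangent space of $\Sigma_F$ to itself. If $\varphi$ is the anisotropic support function of a strictly convex hypersurface, regarded as a function of $\nu_F$, then $Z_\varphi$ is the inverse of $\nu_F$ and $\tau[\varphi]$ has eigenvalues $1/\kappa_i$. We set
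\[
\mathcal L\varphi=\tr\tau[\varphi]-n\varphi .
\]
This is the operator used in \cite[\S9]{WX22}, and $\mathcal L/n$ is the Hilbert--Brunn--Minkowski operator of $W_F$.

\begin{lem}[Hilbert; see {\cite[\S5]{KM22}}]\label{hilbert}
The operator $\mathcal L$ is elliptic and self-adjoint on $L^2(\Sigma_F,d\mu_F)$. The eigenvalues of $-\mathcal L$ are $0$, with the constants as eigenfunctions; $n$, with eigenfunctions $\langle a,\nu\rangle/F(\nu)$, $a\in\R^{n+1}$; and numbers greater than $n$.
\end{lem}

\section{Comparison principle}\label{sec:comp}

In this section we compare sub- and supersolutions when one of them is \emph{regular}. By this we mean that it is Lipschitz in $\theta$, uniformly in $t$, and that $\gamma+\Lambda t$ is nondecreasing in $t$ for some $\Lambda\ge0$. Smooth functions on compact time intervals are regular.

\begin{prop}\label{comp}
Let $\gamma_1$ be a bounded upper semicontinuous subsolution and $\gamma_2$ a bounded lower semicontinuous supersolution of \eqref{pde} on $\SS^n\times[0,t_*)$, where $t_*<\infty$. If one of them is regular and $\gamma_1(\cdot,0)\le\gamma_2(\cdot,0)$, then $\gamma_1\le\gamma_2$.
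\end{prop}

\begin{proof}
We pass to a translation invariant equation. Let $w_i(x,t)=|x|^2e^{-2\gamma_i(x/|x|,t)}$, so that $C_0^{-1}|x|^2\le w_i\le C_0|x|^2$ for some $C_0$. We claim that $w_1$ is a supersolution and $w_2$ a subsolution, for $x\neq0$, of
\begin{equation}\label{weq}
\pt_tw=2w^{3/2}f(\kappa(Dw,D^2w))-w^{1/2}F(Dw).
\end{equation}
Indeed, let $\psi$ touch $w_1$ from below at $(x_0,t_0)$. By homogeneity we may assume $w_1(x_0,t_0)=1$, and we have $\langle x_0,D\psi\rangle=2$. Then $\{\psi=1\}$ is a test family with $V=-\pt_t\psi/F(D\psi)$ and $\sigma_F=2/F(D\psi)$, and \eqref{test} is the required inequality. The argument for $w_2$ is the same. Note that every semijet of $w_i$ satisfies $\langle x,p\rangle=2w_i$, so that $p$ stays away from $0$.

Suppose that $w_2>w_1$ somewhere. Fix $L>2\Lambda C_0^2$, let $g(t)=e^{Lt}/(t_*-t)$, and define
\[
\eps_\alpha=\sup\frac1{g(t)}\Big(\frac{w_2(x,t)-\alpha|x-y|^2}{w_1(y,t)}-1\Big),
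\]
the supremum being over $x\in\R^{n+1}$, $|y|=1$ and $0\le t<t_*$. Let $\eps_\infty>0$ be the supremum over $x=y$, so that $\eps_\alpha\ge\eps_\infty$. For large $\alpha$, the supremum is attained at some $(x_\alpha,y_\alpha,t_\alpha)$ with $|x_\alpha-y_\alpha|\le C\alpha^{-1/2}$ and $g(t_\alpha)\le C/\eps_\infty$. By semicontinuity, along a sequence $\alpha\to\infty$,
\[
\eps_\alpha\to\eps_\infty,\qquad\alpha|x_\alpha-y_\alpha|^2\to0,\qquad t_\alpha\to t_0\in(0,t_*).
\]
Here $t_0\ne0$ because $w_2\le w_1$ initially.

Put $\beta(t)=1+\eps_\alpha g(t)$. By homogeneity,
\[
w_2(x,t)-\beta(t)w_1(y,t)-\alpha|x-y|^2\le0
\]
for all $x$ and all $y\neq0$, with equality at $(x_\alpha,y_\alpha,t_\alpha)$. We apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL92}, whose hypothesis on time derivatives follows from \eqref{weq}. It gives a limiting superjet $(a,p,Y_2)$ of $w_2$ at $(x_\alpha,t_\alpha)$ and a limiting subjet $(a,p,Y_1)$ of $\beta w_1$ at $(y_\alpha,t_\alpha)$, with $Y_2\le Y_1$. From now on all functions are evaluated at these points. Define $A$, $B$ and $\vartheta$ by
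\[
a=Aw_2=\beta'w_1+\beta Bw_1,\qquad\vartheta=\frac{w_2}{\beta w_1}.
\]
Then $\vartheta\ge1$, $\vartheta\to1$ and $\vartheta A=\beta'/\beta+B$. With $f_1=f(\kappa(p,Y_1))\ge f(\kappa(p,Y_2))$, equation \eqref{weq} yields
\[
\frac A{\sqrt{w_2}}\le2f_1-\frac{F(p)}{w_2},\qquad\frac B{\sqrt{w_1}}\ge2f_1-\frac{F(p)}{\beta w_1}.
\]
Since one of the $\gamma_i$ is regular, $p$ is bounded independently of $\alpha$, and either $A\le2\Lambda$ or $B\le2\Lambda$. In both cases $B\le2\Lambda\vartheta$. Eliminating $f_1$ gives $A\le\sqrt{\beta\vartheta}\,B+o(1)$. Therefore
\[
\frac{\beta'}\beta=\vartheta A-B\le2\Lambda\vartheta\big(\vartheta^{3/2}\sqrt\beta-1\big)+o(1).
\]
In the limit, $\beta=1+\eps_\infty g(t_0)$ lies in $(1,C_0^2]$. As $g'\ge Lg$, we obtain
\[
L(\beta-1)\le2\Lambda\beta(\sqrt\beta-1)\le2\Lambda C_0^2(\beta-1),
\]
contrary to the choice of $L$.
\end{proof}

\section{Long time existence}\label{sec:LTE}

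In this section we construct regular solutions from smooth initial data, and then prove Theorem \ref{thm1}(i) by approximation. We denote by $F^0$ the gauge function of $W_F$.

\subsection{Minkowski sums}\label{sec:sum}
We first describe how test families behave under Minkowski addition. Let $K_t$ and $\hat K_t$ be two families as in \S\ref{sec:pre}. Suppose that, for some $\lambda\in(0,1)$, $d>0$ and $h\ge0$,
\[
\lambda K_{t-h}+dW_F\subset\hat K_t\qquad\text{for all }t\ge h.
\]
Let $N_t$ be a test family for $\hat K_t$ at $(x_0,t_0)$, where $t_0\ge h$ and
\[
x_0=\lambda y_0+dz_0,\qquad y_0\in K_{t_0-h},\quad z_0\in W_F .
\]
The body $\lambda y_0+dW_F$ touches $N_{t_0}$ from the inside at $x_0$. Hence $z_0=\nu_F(x_0)$ and $d\kappa_i\le1$. Adding a small positive multiple of $\dist(\theta,x_0/|x_0|)^2$ to the radial function of $N_t$ lowers all the $\kappa_i$ at $x_0$ and leaves $V$ and $\sigma_F$ unchanged there. Since $f$ is continuous, in verifying \eqref{test} we may assume that $d\kappa_i<1$.

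\begin{lem}\label{sumlem}
In this situation, the hypersurfaces $N'_{t-h}=\lambda^{-1}\{x-d\nu_F(x):x\in N_t\}$ have $K_{t-h}$ on their closed inner side for $t\ge h$ near $t_0$ and near the point $y_0\in N'_{t_0-h}$. If $V,\sigma,f$ denote the values of $V,\sigma_F,f(\kappa)$ for $N$ at $(x_0,t_0)$, and primes denote those for $N'$ at $(y_0,t_0-h)$, then
\begin{equation}\label{transfer}
V'=\frac V\lambda,\qquad\sigma'=\frac{\sigma-d}\lambda,\qquad f'\ge\frac{\lambda f}{1-df}.
\end{equation}
\end{lem}

\begin{proof}
The map $(x,s)\mapsto x-s\nu_F(x)$, $x\in N_t$, is a local diffeomorphism near $(x_0,d)$. So for $y\in K_{t-h}$ near $y_0$ we can write $\lambda y=x-s\nu_F(x)$ with $(x,s)$ near $(x_0,d)$. The point $x+(d-s)\nu_F(x)=\lambda y+d\nu_F(x)$ belongs to $\hat K_t$, which forces $s\ge d$. This is the first assertion. The formulas \eqref{transfer} follow from the formulas for parallel hypersurfaces and from \eqref{par}.
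\end{proof}

\subsection{Smooth initial data}

\begin{prop}\label{smoothdata}
Let $M_0=\pt\Omega_0$ be the radial graph of a smooth function $\gamma_0$, with $rW_F\subset\overline\Omega_0\subset RW_F$ and $\sigma_F\ge\varrho>0$. Then \eqref{pde} has a continuous regular solution on $\SS^n\times[0,\infty)$ with initial value $\gamma_0$. It satisfies $rW_F\subset K_t\subset RW_F$, and its Lipschitz constant in $\theta$ is at most $C(F)R/\varrho$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the set of bounded upper semicontinuous subsolutions on $\SS^n\times[0,\infty)$ which are at most $\gamma_0$ at $t=0$. For large $C$, the function $\max\{\gamma_0-Ct,\gamma_W+\log r\}$ belongs to $\mathcal S$, and $\gamma_0+Ct$ is a supersolution. By Proposition \ref{comp}, every element of $\mathcal S$ is at most $\min\{\gamma_0+Ct,\gamma_W+\log R\}$.

We apply Perron's method \cite[Lemmas 4.2 and 4.4]{CIL92}, which uses only the continuity and degenerate ellipticity of the equation. It shows that $\mathcal S$ has a largest element $\gamma$, and that the lower semicontinuous envelope $\gamma_*$ is a supersolution. By the barriers, both equal $\gamma_0$ at $t=0$, and $rW_F\subset K_t\subset RW_F$. We show in two steps that $\gamma$ is regular. Proposition \ref{comp} then gives $\gamma\le\gamma_*$, so that $\gamma$ is a continuous solution.

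\smallskip
\emph{Step 1: the gradient estimate.} Let
\[
\hat K_t=\bigcup_{0\le\lambda\le1}\big(\lambda K_t+(1-\lambda)\varrho W_F\big)\supset K_t .
\]
These sets are uniformly bounded, star-shaped, and form a closed subset of space-time. So they are associated with a bounded upper semicontinuous function $\hat\gamma\ge\gamma$. The gauge function $v$ of $K_0$ satisfies $F(Dv)=1/\sigma_F\le1/\varrho$, hence
\begin{equation}\label{lip}
v(x+y)\le v(x)+F^0(y)/\varrho\qquad\text{for all }x,y.
\end{equation}
This inequality is equivalent to $\hat K_0=K_0$.

We claim that $\hat\gamma$ is a subsolution. Take a test family at $(x_0,t_0)$, with $x_0=\lambda y_0+dz_0$, $d=(1-\lambda)\varrho$, $y_0\in K_{t_0}$ and $z_0\in W_F$. If $\lambda=1$ it is a test family for $K_t$, and if $\lambda=0$ it is one for the stationary solution $\varrho W_F$. In both cases \eqref{test} holds.

Let $0<\lambda<1$. The segment from $y_0$ to $\varrho z_0$ lies in $\hat K_{t_0}$, so $\langle y_0-\varrho z_0,\nu\rangle=0$. Since $z_0=\nu_F$, this gives $\sigma=\sigma'=\varrho$. By Lemma \ref{sumlem} with $h=0$, $N'$ is a test family for $K_t$. Therefore
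\[
V\le\lambda(1-\varrho f')\le\lambda\,\frac{1-\varrho f}{1-df}=1-\varrho f-\frac{(1-\lambda)(1-\varrho f)^2}{1-df}\le1-\sigma f .
\]
Thus $\hat\gamma\in\mathcal S$, and maximality gives $\hat K_t=K_t$. So \eqref{lip} holds for the gauge function of every $K_t$, which proves the Lipschitz bound. It also follows that a hypersurface touching $K_t$ from the outside has $\sigma_F\ge\varrho$ at the point of contact.

\smallskip
\emph{Step 2: the speed estimate.} Choose $\Lambda>0$ with $f(\kappa)\le\Lambda$ on $M_0$. Put $\lambda_h=e^{-\Lambda h}$ and $d_h=(1-\lambda_h)/\Lambda$, and now let
\[
\hat K_t=\bigcup_{0\le h\le t}\big(\lambda_hK_{t-h}+d_hW_F\big)\supset K_t .
\]
Again these sets come from a bounded upper semicontinuous $\hat\gamma\ge\gamma$, and $\hat K_0=K_0$. Take a test family at $(x_0,t_0)$, with $x_0=\lambda_hy_0+d_hz_0$, $y_0\in K_{t_0-h}$ and $z_0\in W_F$. If $h=0$, then \eqref{test} holds because $\gamma$ is a subsolution.

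Let $h>0$. For $t$ on either side of $t_0$ and close to it, the point
\[
x(t)=\lambda_{h+t-t_0}\,y_0+d_{h+t-t_0}\,z_0
\]
belongs to $\hat K_t$. Since $x(t_0)=x_0$ and $x'(t_0)=z_0-\Lambda x_0$ with $z_0=\nu_F$, we get $V=1-\Lambda\sigma$. It remains to show that $f\le\Lambda$.

If $h<t_0$, then $N'$ is a test family for $K_t$, because $\sigma'\ge\varrho$. By \eqref{transfer}, $V'=1-\Lambda\sigma'$, so \eqref{test} gives $f'\le\Lambda$. If $h=t_0$, then $N'_0$ touches $M_0$ from the outside, and again $f'\le\Lambda$. Now \eqref{transfer} gives $\lambda_hf\le\Lambda(1-d_hf)$. As $\lambda_h+\Lambda d_h=1$, this is $f\le\Lambda$.

Thus $\hat\gamma\in\mathcal S$ and $\hat K_t=K_t$. In particular $e^{-\Lambda h}K_{t-h}\subset K_t$, which says that $\gamma+\Lambda t$ is nondecreasing.
\end{proof}

\subsection{Lipschitz initial data}
The next proposition contains Theorem \ref{thm1}(i).

\begin{prop}\label{lipdata}
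For every Lipschitz $\gamma_0$, equation \eqref{pde} has a unique continuous solution $\gamma$ with initial value $\gamma_0$. It exists for all time and is Lipschitz in $\theta$, uniformly in $t$. For two such solutions and $c\in\R$,
\begin{equation}\label{order}
\gamma_0\le\tilde\gamma_0+c\quad\Longrightarrow\quad\gamma(\cdot,t)\le\tilde\gamma(\cdot,e^{-c}t)+c\quad\text{for all }t\geq0.
\end{equation}
\end{prop}

\begin{proof}
Choose smooth $\gamma_0^j$ with bounded Lipschitz constants and $\eps_j=\|\gamma_0^j-\gamma_0\|_{C^0}\to0$. Their graphs have $\sigma_F\ge\varrho$ with $\varrho>0$ independent of $j$. So the solutions $\gamma^j$ of Proposition \ref{smoothdata} are uniformly bounded and uniformly Lipschitz in $\theta$.

They are also equicontinuous in $t$. Given $\eps>0$ and $t_1\ge0$, choose a smooth $\psi$ with $|\psi-\gamma^j(\cdot,t_1)|\le\eps$ and $\|\psi\|_{C^2}\le C_\eps$. For a large $C'_\eps$ independent of $j$ and $t_1$, the functions $\psi\pm(\eps+C'_\eps(t-t_1))$ are a supersolution and a subsolution for $0\le t-t_1\le1/C_\eps'$, and Proposition \ref{comp} applies. Hence a subsequence of $\gamma^j$ converges locally uniformly to a solution.

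If $\gamma$ is any continuous solution with initial value $\gamma_0$, then \eqref{scale} and Proposition \ref{comp} give
\[
\gamma^j(\cdot,e^{\eps_j}t)-\eps_j\le\gamma(\cdot,t)\le\gamma^j(\cdot,e^{-\eps_j}t)+\eps_j .
\]
By equicontinuity, $\gamma^j\to\gamma$, which proves uniqueness. Finally, \eqref{order} holds for smooth data by \eqref{scale} and Proposition \ref{comp}, and it passes to the limit.
\end{proof}

\section{Eventual smoothness and convergence}\label{sec:conv}

In this section we prove Theorem \ref{thm1}(ii). We identify $\SS^n$ with $\Sigma_F$ by radial projection and put $u=\gamma-\gamma_W$, so that $M_t=\{e^{u(z,t)}z:z\in\Sigma_F\}$. Constant functions $u$ are solutions. By \eqref{order}, $\max u(\cdot,t)$ is nonincreasing and $\min u(\cdot,t)$ is nondecreasing. Constants in this section and the next depend only on $n,F,f$, and on the order of differentiation.

\subsection{Solutions close to a Wulff shape}
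We use the following result, in which $Q_\rho=B_\rho\times(-\rho^2,0]$.

\begin{thm}[{\cite[Theorem 1.1]{Wa13}}]\label{wang}
Let $H(P,q,z,y)$ be continuous and nondecreasing in the symmetric matrix $P$, with $H(0,0,0,y)=0$. Suppose that $H$ is smooth and uniformly elliptic on the set $\{|P|,|q|,|z|\le2\delta,\ |y|\le1\}$, and let $\alpha\in(0,1)$. Then there are $\eps_0,C>0$ such that every viscosity solution of $\pt_tu=H(D^2u,Du,u,y)$ in $Q_1$ with $|u|\le\eps_0$ satisfies
\[
\|u\|_{C^2(Q_{1/2})}\le\delta,\qquad\|u\|_{C^{2,\alpha}(Q_{1/2})}\le C .
\]
\end{thm}

\begin{lem}\label{gap}
There are $\eps_0\in(0,1)$ and $c_0>0$ with the following property. If $|u(\cdot,0)|\le\eps_0$, then $M_t$ is a smooth strictly convex solution for $t\ge1$, and there is $\bar r$ with $|\log\bar r|\le\eps_0$ such that
\[
\|u(\cdot,t)-\log\bar r\|_{C^m}\le C_me^{-c_0t}\qquad\text{for all }t\ge1,\ m\geq0.
\]
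\end{lem}

\begin{proof}
In a coordinate ball, \eqref{pde} reads $\pt_tu=H(D^2u,Du,u,y)$, where $H$ is continuous and degenerate elliptic, and $H(0,0,z,y)=0$ for all $z$. Near the positive diagonal, $f$ is a smooth symmetric function, hence a smooth function of the matrix $d\nu_F$. On the diagonal $\pt f/\pt\kappa_i=1/n$. So $H$ satisfies the hypotheses of Theorem \ref{wang} for small $\delta$. We also take $\delta$ so small that graphs with $\|u\|_{C^2}\le\delta$ are strictly convex.

The bound $|u|\le\eps_0$ persists for all time. Applying Theorem \ref{wang} in finitely many charts and on all time intervals of length one, we get uniform $C^{2,\alpha}$ bounds, and $\|u\|_{C^2}\le\delta$, for $t>3/4$. Schauder theory \cite{Lie96} then bounds all derivatives uniformly for $t\ge1$.

Since $H(0,0,z,y)=0$, for $t\ge1$ the function $u$ solves a linear equation
\begin{equation}\label{linear}
\pt_tu=a^{ij}\nabla_i\nabla_ju+b^i\nabla_iu,
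\end{equation}
which is uniformly parabolic and whose coefficients have uniformly bounded derivatives of every order. The Harnack inequality, applied to $\max u(\cdot,t)-u$ and $u-\min u(\cdot,t)$, gives $\osc u(\cdot,t+1)\le\vartheta\osc u(\cdot,t)$ with a fixed $\vartheta<1$. So $u$ converges exponentially to a constant in $C^0$, and by interpolation in every $C^m$.
\end{proof}

By Lemma \ref{gap} and the scaling \eqref{scale}, there is a constant $T_0$ such that every solution satisfies
\begin{equation}\label{halve}
\osc u(\cdot,t)\le\eps_0\ \text{ and }\ \max u(\cdot,t)\le c\quad\Longrightarrow\quad\osc u(\cdot,t+T_0e^c)\le\eps_0/2 .
\end{equation}

\subsection{General solutions}

\begin{prop}\label{chain}
If $\log r\le u(\cdot,0)\le\log R$, then $\osc u(\cdot,t^*)\le\eps_0$ at some time $t^*\le CR(1+\log(R/r))$.
\end{prop}

\begin{proof}
Let $\eps=\eps_0/2$. For $j\geq0$, let $u^j$ be the solution with the Lipschitz initial value $\min\{u(\cdot,0),\log r+j\eps\}$. Then $u^0$ is constant, and $u^J=u$ for $J=\lceil\eps^{-1}\log(R/r)\rceil$. We show by induction that
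\[
\osc u^j(\cdot,t_j)\le\eps,\qquad t_j=jT_0re^{j\eps}.
\]
This is clear for $j=0$. Initially $u^j\le u^{j+1}\le u^j+\eps$. So \eqref{order} gives
\[
\min u^j(\cdot,t_j)\le u^j(\cdot,e^\eps t_j)\le u^{j+1}(\cdot,e^\eps t_j)\le u^j(\cdot,t_j)+\eps .
\]
By the induction hypothesis, $\osc u^{j+1}(\cdot,e^\eps t_j)\le2\eps=\eps_0$. Moreover $u^{j+1}\le\log r+(j+1)\eps$ at all times. By \eqref{halve}, the oscillation of $u^{j+1}$ is at most $\eps$ at the time $e^\eps t_j+T_0re^{(j+1)\eps}=t_{j+1}$. This completes the induction. We take $t^*=t_J\le JT_0e^\eps R$.
\end{proof}

Let $c=\max u(\cdot,t^*)\le\log R$. Lemma \ref{gap} applies to the solution
\begin{equation}\label{restart}
u(\cdot,t^*+e^ct)-c .
\end{equation}
Hence $M_t$ is smooth and strictly convex for $t\ge t^*+R$, and it converges smoothly to $\bar r\Sigma_F$ for some $\bar r\in[r,R]$. This proves Theorem \ref{thm1}(ii).

\section{Exponential convergence}\label{sec:exp}

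Theorem \ref{thm1}(iii) follows by applying the next proposition to the solution \eqref{restart} and undoing the scaling.

\begin{prop}
In the situation of Lemma \ref{gap}, $\|u(\cdot,t)-\log\bar r\|_{C^m}\le C_me^{-t/\bar r}$ for $t\ge1$.
\end{prop}

\begin{proof}
Since $|\log\bar r|\le1$, after a scaling and a bounded shift of time we may assume that $\bar r=1$ and that the conclusions of Lemma \ref{gap} hold for $t\ge0$.

We linearize $\pt_tu=1/\sigma_F-f(\kappa)$ at $u=0$. For fixed smooth $\varphi$, the hypersurface $\{e^{\eps\varphi(z)}z\}$ has anisotropic support function $1+\eps\varphi+O(\eps^2)$ in $C^2$, as a function of $\nu_F$. By \S\ref{sec:L}, it has $f(\kappa)=1-\frac\eps n\tr\tau[\varphi]+O(\eps^2)$. Thus
\[
\pt_tu=\frac1n\mathcal Lu+\mathcal Q,\qquad|\mathcal Q|\le C\|u\|_{C^2}^2 .
\]
Let $\bar u(t)$ be the mean of $u$ with respect to $d\mu_F$, and let $y(t)=\|u-\bar u\|_{L^2}$. The maximum and minimum of $u$ tend monotonically to $0$, so $u(\cdot,t)$ vanishes somewhere and $|\bar u|\le\|u-\bar u\|_{C^0}$. Interpolating with the uniform bounds on higher derivatives, we get
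\[
\|u\|_{C^2}\le2\|u-\bar u\|_{C^2}\le Cy^{3/4}.
\]
By Lemma \ref{hilbert} and Lemma \ref{gap},
\[
\frac12(y^2)'\le-y^2+Cy^{5/2}\le\big(-1+Ce^{-c_0t/2}\big)y^2 .
\]
Hence $y\le Ce^{-t}$. Next, $|\bar u'|\le Cy^{3/2}$ and $\bar u\to0$ give $|\bar u|\le Ce^{-3t/2}$. So $\|u\|_{L^2}\le Ce^{-t}$. Interior estimates for the linear equation \eqref{linear} bound $\|u(\cdot,t)\|_{C^m}$ by $C_m\sup_{[t-1,t]}\|u\|_{L^2}$ for $t\geq1$, and the proposition follows.
\end{proof}

\section{Loss of \texorpdfstring{$k$}{k}-convexity}\label{sec:loss}

In this section we prove Theorem \ref{thm2}. We insert into $M$ a small piece on which $E_k=0$. There the flow agrees to first order with the motion by parallel hypersurfaces, and that motion makes $E_k$ negative.

\subsection{The initial hypersurface}
Near one of its points, write $M$ as the graph of a function $g$ over $\R^n$, with the enclosed domain above the graph, $g(0)=0$, $Dg(0)=0$ and $D^2g(0)>0$. The graph of a function $v$ has as anisotropic principal curvatures the eigenvalues of $S(Dv,D^2v)$, where
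\[
S(q,P)=A(q)^{1/2}PA(q)^{1/2},\qquad A(q)=\big(F_{ij}(q,-1)\big)_{1\le i,j\le n}>0 .
\]
Choose a symmetric matrix $B$ such that $S(0,B)$ has eigenvalues
\[
b\Big(1,\dots,1,-\frac{n-k}k\Big).
\]
Here $b>0$ is so small that the last entry exceeds $-\eps$ and $P_0:=D^2g(0)-B>0$. At this point $E_j>0$ for $j<k$, $E_k=0$, and $\pt E_k/\pt\kappa_i>0$ for every $i$. Indeed, the last of these derivatives is clearly positive, and the others are positive because $(n-k)/k<(n-k)/(k-1)$.

By the implicit function theorem in $C^{2,\alpha}(\overline B_1)$, for small $\delta>0$ and $\eta\ge0$ the problem
\[
E_k\big(S(\delta D\tilde v,D^2\tilde v)\big)=\eta\ \text{ in }B_1,\qquad\tilde v=\tfrac12\langle Bx,x\rangle\ \text{ on }\pt B_1
\]
has a solution which depends continuously on $(\delta,\eta)$ and tends to $\frac12\langle Bx,x\rangle$ as $(\delta,\eta)\to0$. It is smooth in $B_1$.

Fix $a>0$ with $\frac12\langle P_0x,x\rangle>2a$ for $|x|\ge1/2$. Fix a smooth convex function $\chi$ with $\chi(s)=0$ for $s\le-a/2$ and $\chi(s)=s$ for $s\ge a/2$. On $B_\delta$ define
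\[
v(x)=\delta^2\big(\tilde v(x/\delta)+a\big),\qquad\hat v=g+\delta^2\chi\big(\delta^{-2}(v-g)\big).
\]
The graph of $v$ has $E_k=\eta$, and its curvatures are close to the eigenvalues of $S(0,B)$. As $(\delta,\eta)\to0$, the function $\delta^{-2}(v-g)(\delta x)$ tends to $a-\frac12\langle P_0x,x\rangle$ in $C^2(\overline B_1)$. So for small $\delta$ and $\eta$ we have $\hat v=v$ near $0$ and $\hat v=g$ for $|x|\ge\delta/2$. We also have $|Dg-Dv|\le C\delta$ and $D^2g-D^2v\ge P_0/2$. With $\lambda=1-\chi'\in[0,1]$,
\[
D\hat v=Dv+\lambda(Dg-Dv),\qquad D^2\hat v\ge D^2v+\lambda P_0/2 .
\]
As $D^2v$ is bounded, there are $c,C>0$ independent of $\delta$ and $\eta$ such that
\[
S(D\hat v,D^2\hat v)\ge S(Dv,D^2v)+\lambda(c-C\delta)I .
\]

Fix $\delta$ small, with $\delta<c/C$, and let $M^\eta$ be obtained from $M$ by replacing $g$ with $\hat v$. For small $\eta\ge0$, the hypersurface $M^\eta$ is smooth, star-shaped and $\eps$-close to $M$ in $C^1$, and it has $\kappa_i>-\eps$. It is strictly $k$-convex for $\eta>0$, and $M^\eta\to M^0$ as $\eta\to0$. On an open subset of $M^0$ we have
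\begin{equation}\label{flat}
E_k=0,\qquad f=0,\qquad\sum_i\frac{\pt E_k}{\pt\kappa_i}\kappa_i^2>0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}
Let $\gamma^\eta$ be the solution of \eqref{pde} starting from $M^\eta$, and let $\gamma_0=\gamma^0(\cdot,0)$. We claim that, uniformly on $\SS^n$,
\begin{equation}\label{taylor}
\gamma^0(\cdot,t)=\gamma_0+te^{-\gamma_0}\mathcal G[\gamma_0]+o(t)\qquad\text{as }t\to0 .
\end{equation}
Given $\zeta>0$, choose a smooth $\psi$ within $\zeta$ of $e^{-\gamma_0}\mathcal G[\gamma_0]$. By continuity of $\mathcal G$, the functions $\gamma_0+t(\psi\pm2\zeta)$ are a supersolution and a subsolution for a short time. So \eqref{taylor} follows from Proposition \ref{comp}.

Let $\mathcal B\subset\SS^n$ be a small closed geodesic ball, with center $\theta_0$ and radius $\rho_0$, in a neighborhood of which \eqref{flat} holds. Let $\gamma^{\parallel}(\cdot,t)$ be the radial function of the parallel hypersurface $X+t\nu_F$ of $M^0$. This family has $V=1$, and $f=0$ over $\mathcal B$. So \eqref{taylor} gives
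\[
\gamma^0-\gamma^\parallel=o(t)\qquad\text{on }\mathcal B .
\]
The parallel hypersurface has curvatures $\kappa_i/(1+t\kappa_i)$. By \eqref{flat}, it has $E_k\le-ct$ over $\mathcal B$ for some $c>0$ and all small $t$. Hence we can fix $\zeta>0$ so small that the graph of
\[
\varphi_t=\gamma^\parallel(\cdot,t)-\zeta t\dist(\cdot,\theta_0)^2
\]
has $E_k<0$ over $\mathcal B$ for all small $t>0$.

The difference $\gamma^0(\cdot,t)-\varphi_t$ is $o(t)$ at $\theta_0$ and equals $\zeta\rho_0^2t+o(t)$ on $\pt\mathcal B$. So for some $t_0\in(0,\eps)$, its value at $\theta_0$ is strictly less than its minimum over $\pt\mathcal B$. By \eqref{order}, $\gamma^\eta(\cdot,t_0)\to\gamma^0(\cdot,t_0)$ uniformly as $\eta\to0$. We fix $\eta>0$ so small that the same strict inequality holds for $\gamma^\eta(\cdot,t_0)-\varphi_{t_0}$, and take $M_0=M^\eta$.

Then $\gamma^\eta(\cdot,t_0)-\varphi_{t_0}$ has an interior minimum in $\mathcal B$. At that point a dilate of the graph of $\varphi_{t_0}$ touches $M_{t_0}$ from the inside. If $M_{t_0}$ were $C^2$ and $k$-convex, the curvatures of the dilate, being at least those of $M_{t_0}$, would lie in $\overline\Gamma_k$. This contradicts $E_k<0$.

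Finally, a classical $k$-convex solution from $M_0$ coincides with the viscosity solution as long as it has $\sigma_F>0$. It then has $\sigma_F\ge\min_{M_0}\sigma_F$ by \eqref{lip}, so it coincides with the viscosity solution throughout its existence. It therefore cannot exist on $[0,t_0]$. \qed

\section{An Alexandrov--Fenchel inequality}\label{sec:AF}

In this section we prove Theorem \ref{thm3}. The strategy is that of Li and Li \cite{LL26}. We replace the spherical Laplacian by $\mathcal L$, and use its heat semigroup in place of their regularity estimates.

Let $\omega\ge0$ be the push-forward of the measure $E_{n-1}\,d\mu_F$ under $\nu_F:M\to\Sigma_F$. For regular values $z$ of $\nu_F$, define the signed support function
\[
\hat s(z)=\sum_{\nu_F(x)=z}\sgn E_n(x)\,\sigma_F(x).
\]
The Jacobian of $\nu_F$ with respect to the forms $d\mu_F$ is $E_n$, so $\hat s\in L^1(\Sigma_F)$ by the area formula. Let $s$ be the anisotropic support function of the convex hull $K$ of $\overline\Omega$, regarded as a function on $\Sigma_F$.

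\begin{lem}\label{signed}
We have $(1+\mathcal L/n)\hat s=\omega$ in the sense of distributions, and $\hat s\ge s$ almost everywhere.
\end{lem}

\begin{proof}
Let $\varphi\in C^\infty(\Sigma_F)$ and $Z=Z_\varphi\circ\nu_F$. Stokes' theorem for the $(n-1)$-form $\det(X,Z,d\nu_F,\dots,d\nu_F)$ gives
\[
\int_M\det(Z,dX,d\nu_F,\dots,d\nu_F)=\int_M\det(X,dZ,d\nu_F,\dots,d\nu_F).
\]
The forms $dX$, $d\nu_F$ and $dZ=\tau[\varphi]\circ d\nu_F$ take values in $TM$. After division by $n!$, the identity becomes
\[
\int_M\varphi(\nu_F)E_{n-1}\,d\mu_F=\frac1n\int_M\sigma_F\,(\tr\tau[\varphi])(\nu_F)\,E_n\,d\mu_F=\int_{\Sigma_F}\hat s\,\Big(\varphi+\frac1n\mathcal L\varphi\Big)d\mu_F .
\]
This is the first assertion.

For the second, let $z=DF(\xi)$, where $\xi$ and $-\xi$ are regular values of $\nu$, and let $\ell(x)=\langle x,\xi\rangle/F(\xi)$. By Morse theory on manifolds with boundary, as $a$ decreases the homotopy type of $\Omega^a=\overline\Omega\cap\{\ell\ge a\}$ changes only at the heights $\ell(x)=\sigma_F(x)$ of points with $\nu_F(x)=z$. At each such point one attaches a cell whose dimension is the number of negative $\kappa_i$. Since $\kappa\in\overline\Gamma_{n-1}$, this number is $0$ or $1$.

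It follows that $H_1(\Omega^a)$ injects into $H_1(\overline\Omega)=0$. So for almost every $a$, the sum of $\sgn E_n(x)$ over these points with $\ell(x)\ge a$ is the number of components of $\Omega^a$. That number is at least $1$ for $a\le\max_{\overline\Omega}\ell=s(z)$, and equals $1$ for very negative $a$. Integrating in $a$ gives $\hat s(z)\ge s(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Testing the equation in Lemma \ref{signed} with $\varphi=1$, we find
\[
\int_ME_{n-1}\,d\mu_F=\int_{\Sigma_F}\hat s\,d\mu_F\ge\int_{\Sigma_F}s\,d\mu_F\ge(n+1)|K|^{\frac1{n+1}}|W_F|^{\frac n{n+1}}.
\]
The last step is Minkowski's first inequality \cite[\S7.2]{Sch14}, in which equality holds only if $K$ is homothetic to $W_F$. As $\Omega\subset K$, this proves \eqref{AF2} and its equality case.

The Minkowski identity \cite{HL08}, together with $\sigma_F\le s(\nu_F)$ and $E_{n-1}\geq0$, gives
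\begin{equation}\label{mink}
\int_ME_{n-2}\,d\mu_F=\int_M\sigma_FE_{n-1}\,d\mu_F\le\int_{\Sigma_F}s\,d\omega .
\end{equation}
Let $P_t=e^{t\mathcal L}$, which preserves positivity. Let $\hat s_j$ be the coefficients of $\hat s$ in an orthonormal basis of eigenfunctions of $-\mathcal L$, with eigenvalues $\lambda_j$. By Lemma \ref{signed},
\[
\int P_{2t}s\,d\omega=\int P_ts\,P_t\omega\,d\mu_F\le\int P_t\hat s\,P_t\omega\,d\mu_F=\sum_je^{-2\lambda_jt}\Big(1-\frac{\lambda_j}n\Big)\hat s_j^2 .
\]
Now let $t\to0$. Since $s$ is continuous and $\Sigma_F$ has total measure $(n+1)|W_F|$, Lemma \ref{hilbert} gives
\begin{equation}\label{spec}
\int_{\Sigma_F}s\,d\omega+\sum_{\lambda_j>n}\Big(\frac{\lambda_j}n-1\Big)\hat s_j^2\le\frac1{(n+1)|W_F|}\Big(\int_ME_{n-1}\,d\mu_F\Big)^2 .
\end{equation}
Combining \eqref{mink} and \eqref{spec} proves \eqref{AF1}.

Suppose that equality holds in \eqref{AF1}. Then \eqref{spec} forces $\hat s=c+\langle a,\nu\rangle/F(\nu)$ for some $c>0$ and $a\in\R^{n+1}$. So $\omega=c\,d\mu_F$, and equality in \eqref{spec} reads $\int s\,d\omega=\int\hat s\,d\omega$. As $s\le\hat s$, we get $s=\hat s$, that is, $K=a+cW_F$. Every boundary point of $K$ is then extreme and so lies in $M$. Since $\Omega$ is contractible, $M$ is connected, and hence $M=a+c\Sigma_F$. Conversely, translates of scaled Wulff shapes give equality in both inequalities.
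\end{proof}

\end{document}
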